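\documentclass[12pt]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amsfonts,amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\re}{\operatorname{Re}}
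\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\pagestyle{plain}

\title{Invariant Hermitian Kernels: \\
Existence and Uniqueness \\ of Kre\u{\i}n Space Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hermitian kernel that is invariant under a semigroup with involution
may represent the action by bounded operators on many inequivalent
Kre\u{\i}n spaces. We give a necessary and sufficient condition for
uniqueness, valid for every semigroup, and show that when it fails there
are at least continuum many inequivalent representations. This completes
the existence theorem of Constantinescu and Gheondea and settles the
problem they left open. When the semigroup and the underlying set are
countable, there is exactly one representation if and only if the majorant
in their theorem can be built from the kernel itself by a finite formula.
The results are applied to Toeplitz kernels and to the GNS construction.
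\end{abstract}

\maketitle

\section{Introduction}

A positive definite kernel determines its Hilbert space, and with it the
operators that represent the symmetries of the kernel. For a hermitian
kernel $K$ the corresponding object is a Kre\u{\i}n space, and
L.~Schwartz \cite{Sch} discovered that it need neither exist nor be
unique. In the absence of symmetries both phenomena are understood. By
\cite{CG1}, $K$ has a Kolmogorov decomposition exactly when
$-L\leq K\leq L$ for a positive definite kernel $L$, and the decomposition
is unique exactly when, for each such $L$, the Gram operator of $K$ has a
spectral gap on one side of $0$. Related uniqueness theorems are due to
T.~Hara \cite{Ha}, M.~A.~Dritschel \cite{Dr}, and B.~\'Curgus and
H.~Langer \cite{CL}; see the survey \cite{Gh1}.

Suppose now that $K$ is invariant under a semigroup $S$ with involution.
The main theorem of T.~Constantinescu and A.~Gheondea in \cite{CG2} says
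that some Kolmogorov decomposition carries a representation of $S$ by
bounded operators if and only if $L$ can be chosen so that $S$ acts
boundedly with respect to $L$. They noted that the gap condition is
sufficient for uniqueness, treated group actions on kernels with finitely
many negative squares, and left the general uniqueness problem open. The
obstacle they identified is that bounded operators need not lift to an
arbitrary induced Kre\u{\i}n space \cite[Theorem~2.3]{CG2}. Their existence
theorem has recently been extended to $*$-semigroupoids in \cite{Gh2}, but
we know of no earlier solution of the uniqueness problem.

Here we solve it, with no restriction on the semigroup, on the underlying
set, or on the coefficient space. Uniqueness turns out to be equivalent to
an inequality of Cauchy--Schwarz type for $K$, in which the size of a
vector is read off from its matrix coefficients. We avoid the lifting
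obstacle by constructing many different kernels $L$, and using for each of
them only the canonical induced space, to which operators do lift.

Section~2 fixes the notation and recalls the result of \cite{CG2} that we
use. Section~3 contains the uniqueness criterion, together with the
alternative between one and at least continuum many decompositions
(Theorem~\ref{main}). In Section~4 the semigroup is countable. Then
existence reduces to a growth condition (Theorem~\ref{exist}), and
uniqueness to an operator inequality which, for the trivial semigroup, is
the gap condition (Theorem~\ref{spectral}). If the underlying set is
countable too, there is exactly one decomposition if and only if $L$ can
be taken to be a finite linear combination of translates of $K$ and of
kernels $K(x,z)K(z,y)$ (Theorem~\ref{finite}). Section~5 decides uniqueness
for the Toeplitz kernel of a signed measure, which shows that the gap
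condition is not necessary. It also shows that countability cannot be
omitted from Theorems~\ref{spectral} and~\ref{finite}. Section~6 gives the
consequence for bounded GNS representations.

\section{Preliminaries}

A Kre\u{\i}n space $\cK$ is a Hilbert space with an additional inner
product $[k,k']=\langle Jk,k'\rangle$, where $J=J^*=J^{-1}$. We always fix
one such \emph{fundamental symmetry} $J$ together with its norm; other
choices give equivalent norms. The adjoint with respect to
$[\cdot,\cdot]$ is written $T^\sharp$, and $\re T=(T+T^*)/2$. An operator
between Kre\u{\i}n spaces is \emph{unitary} if it is bounded, bijective,
and preserves $[\cdot,\cdot]$.

A seminorm is \emph{hilbertian} if it comes from a positive semidefinite
sesquilinear form. This class is stable under pointwise limits and under
square roots of convergent sums of squares. If $s$ is hilbertian, then so
are the quotient seminorm $w\mapsto\inf\{s(v)\mid Tv=w\}$, for a linear
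surjection $T$, and the dual seminorm
$w\mapsto\sup\{|b(v,w)|\mid s(v)\leq1\}$, for a sesquilinear form $b$ for
which it is finite.

\subsection{Invariant Kernels}

Our setting is that of \cite[Section~3]{CG2}. Let $X$ be a nonempty set,
$\cH$ a Hilbert space, and $K\colon X\times X\to\cL(\cH)$ a kernel with
$K(x,y)=K(y,x)^*$. (A Kre\u{\i}n coefficient space is reduced to this case
by multiplying $K$ by a fundamental symmetry.) Let $\cF$ be the space of
finitely supported functions $X\to\cH$, and let $\xi_x\in\cF$ have the
value $\xi$ at $x$ and $0$ elsewhere. For $f,g\in\cF$ put
$$(Kf)(x)=\sum_{y}K(x,y)f(y),\qquad
[f,g]=[f,g]_K=\sum_x\langle (Kf)(x),g(x)\rangle .$$

Let $S$ be a semigroup with unit $e$ and involution $a\mapsto a^*$, and
let $\phi$ be a unital action of $S$ on $X$. Let
$\alpha\colon S\times X\to\CC\setminus\{0\}$ be such that
$\alpha(aa^*,x)=1$ and
$$\sigma(a,b)=\alpha(a,\phi(b,x))^{-1}\alpha(b,x)^{-1}\alpha(ab,x)$$
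is independent of $x$ and of modulus one. The basic case is $\alpha=1$.
Throughout the paper $K$ is \emph{$\phi$-invariant}:
$$K(x,\phi(a,y))=\overline{\alpha(a,\phi(a^*,x))}\,\alpha(a,y)\,
K(\phi(a^*,x),y).$$
The linear maps on $\cF$ given by
$\psi_a\xi_x=\alpha(a,x)^{-1}\xi_{\phi(a,x)}$ then satisfy
\begin{equation}\label{psi}
\psi_e=I,\qquad \psi_a\psi_b=\sigma(a,b)\psi_{ab},\qquad
[\psi_af,g]=\sigma(a,a^*)[f,\psi_{a^*}g].
\end{equation}
Let $\cA$ be the algebra with linear basis $\{u_a\}_{a\in S}$ and product
$u_au_b=\sigma(a,b)u_{ab}$. An element $h=\sum h_au_a$ acts on $\cF$ by
$hf=\sum h_a\psi_af$.

An \emph{invariant decomposition} of $K$ (in \cite{CG2}, a projectively
invariant Kolmogorov decomposition) consists of a Kre\u{\i}n space $\cK$
and operators $V(x)\in\cL(\cH,\cK)$, $U(a)\in\cL(\cK)$ such that the map
$Vf=\sum_xV(x)f(x)$ has dense range and
$$[Vf,Vg]=[f,g],\qquad U(a)Vf=V\psi_af,\qquad f,g\in\cF,\ a\in S.$$
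By \eqref{psi}, $U$ extends to a representation of $\cA$, and
$U(a)^\sharp$ is a unimodular multiple of $U(a^*)$. Two invariant
decompositions $(V_i,\cK_i,U_i)$, $i=0,1$, are \emph{equivalent} if
$V_1=\Phi V_0$ for a unitary operator $\Phi$. Such a $\Phi$ necessarily
intertwines $U_0$ and $U_1$. Decompositions are always counted up to
equivalence.

\subsection{Majorants}

A \emph{majorant} is a hilbertian seminorm $p$ on $\cF$ for which all the
maps $\psi_a$ and $\xi\mapsto\xi_x$ are bounded and
$$|[f,g]|\leq p(f)p(g),\qquad f,g\in\cF.$$
Equivalently, $p(f)^2=[f,f]_L$ for a positive definite kernel $L$ that
satisfies $-L\leq K\leq L$ and is \emph{$\phi$-bounded}, meaning that each
$\psi_a$ is bounded for $[\cdot,\cdot]_L$. Let $\cH_p$ be the Hilbert space
obtained from $(\cF,p)$ by separation and completion. On $\cH_p$ we have
the bounded operators $T_p(h)$ induced by $h\in\cA$, and the \emph{Gram
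operator} $A_p$, which is the selfadjoint contraction with
$\langle A_pf,g\rangle_p=[f,g]$.

The following is Theorem~3.1 of \cite{CG2}, together with the norm of the
space constructed in its proof.

\begin{theorem}[Constantinescu--Gheondea]\label{CG}
If $(V,\cK,U)$ is an invariant decomposition of $K$, then
$\kappa(f)=\|Vf\|$ is a majorant. Conversely, for each majorant $p$ there
is an invariant decomposition for which $\|Vf\|$ equals
$$\kappa_p(f)=\langle|A_p|f,f\rangle_p^{1/2}.$$
\end{theorem}

We call $\kappa$ the \emph{seminorm of the decomposition}. The
\emph{polar} of a majorant $p$ (see \cite{Bo}) is
$$p^\circ(f)=\sup\{|[f,g]|\mid p(g)\leq1\}=\|A_pf\|_p .$$
Thus $p^\circ\leq\kappa_p\leq p$. Since $V$ has dense range, the seminorm
of a decomposition satisfies $\kappa^\circ=\kappa$.

\begin{lemma}\label{equiv}
For two invariant decompositions with seminorms $\kappa_0,\kappa_1$ the
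following are equivalent:

{\rm (1)} The decompositions are equivalent.

{\rm (2)} $\kappa_0\leq C\kappa_1$ for some $C$.

{\rm (3)} $|[f,g]|\leq C\kappa_0(f)\kappa_1(g)$ for some $C$ and all
$f,g\in\cF$.
\end{lemma}

\begin{proof}
Clearly (1)$\Rightarrow$(2)$\Rightarrow$(3). As $\kappa_i^\circ=\kappa_i$,
(3) gives $\kappa_1\leq C\kappa_0$ and $\kappa_0\leq C\kappa_1$. Hence
$V_0f\mapsto V_1f$ extends to a bounded bijection, which preserves
$[\cdot,\cdot]$.
\end{proof}

\subsection{Weights}

A \emph{weight} is a function $\omega\colon S\sqcup X\to[1,\infty)$ with
$\omega(a^*)=\omega(a)$ for $a\in S$. Let $\cP_\omega$ be the set of
hilbertian seminorms $p$ on $\cF$ such that
$$p(\psi_af)\leq\omega(a)p(f),\qquad p(\xi_x)\leq\omega(x)\|\xi\|$$
for all $a,f,x,\xi$. Let $\cQ_\omega$ be the set of hilbertian seminorms
$s$ on $\cA$ such that $s(u_e)\leq1$ and
\begin{equation}\label{module}
s(u_ah)\leq\omega(a)s(h),\qquad a\in S,\ h\in\cA .
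\end{equation}
We obtain two finite seminorms, neither of which involves $K$:
$$\|g\|_\omega=\sup_{p\in\cP_\omega}p(g)\quad(g\in\cF),\qquad
\|h\|_\omega=\sup_{s\in\cQ_\omega}s(h)\quad(h\in\cA).$$
The second is the supremum of $\|T(h)\|$ over the unital Hilbert space
representations $T$ of $\cA$ with $\|T(u_a)\|\leq\omega(a)$. Universal
operator norms of this kind are familiar from \cite{BP} and \cite{Pi}.

Let $\cM_\omega$ be the set of majorants in $\cP_\omega$, and call $\omega$
\emph{admissible} if $\cM_\omega\neq\emptyset$. Any finitely many majorants
belong to a common $\cM_\omega$, and $\omega$ can be taken larger than a
prescribed weight.

\begin{lemma}\label{sep}
Let $(\cE,\cP)$ be either $(\cF,\cP_\omega)$ or $(\cA,\cQ_\omega)$. If a
linear functional $\ell$ on $\cE$ satisfies $|\ell(v)|\leq\|v\|_\omega$ for
all $v$, then $|\ell|\leq p$ for some $p\in\cP$.
\end{lemma}

\begin{proof}
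Let $\Lambda$ be the set of linear functionals dominated by some member of
$\cP$. It is convex, because $\{p^2\mid p\in\cP\}$ is convex. It is compact
for pointwise convergence, because the pairs $(\ell',p)$ with $p\in\cP$
and $|\ell'|\leq p$ form a compact set by Tychonoff's theorem. Also
$\sup_{\ell'\in\Lambda}\re\ell'(v)=\|v\|_\omega$. If $\ell\notin\Lambda$,
the Hahn--Banach theorem gives $v\in\cE$ with $\re\ell(v)>\|v\|_\omega$, a
contradiction.
\end{proof}

\section{Uniqueness of invariant decompositions}

In this section $S$, $X$, and $\cH$ are arbitrary. For an admissible
weight $\omega$ and $f\in\cF$ define
\begin{align*}
\beta_\omega(f)&=\sup\{|[hf,f]|\mid h\in\cA,\ \|h\|_\omega\leq1\},\\
\gamma_\omega(f)^2&=\beta_\omega(f)+
\sup\{|[f,g]|^2\mid g\in\cF,\ \|g\|_\omega\leq1\}.
\end{align*}
Thus $\gamma_\omega(f)$ measures the two functions $a\mapsto[\psi_af,f]$
and $x\mapsto(Kf)(x)$. Both quantities decrease as $\omega$ increases. For
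$p\in\cM_\omega$ we have $p(hf)\leq\|h\|_\omega p(f)$ and
$p(g)\leq\|g\|_\omega$, so that
\begin{equation}\label{upper}
\beta_\omega(f)\leq p(f)^2,\qquad
\gamma_\omega(f)^2\leq\beta_\omega(f)+p^\circ(f)^2\leq2p(f)^2 .
\end{equation}
The first lemma reverses this estimate, one vector at a time.

\begin{lemma}\label{envelope}
Let $\omega$ be admissible, $f\in\cF$, and $t>\gamma_\omega(f)$. Then there
is $q\in\cM_{2\omega}$ with $q(f)^2\leq6t^2$.
\end{lemma}

\begin{proof}
Lemma~\ref{sep} provides $p\in\cP_\omega$ and $s_1\in\cQ_\omega$ with
$$|[g,f]|\leq t\,p(g),\qquad |[hf,f]|\leq t^2s_1(h),\qquad
g\in\cF,\ h\in\cA .$$
For $k\in\cA$ put
$$s_2(k)=\sup\{|[hf,kf]|\mid s_1(h)\leq1\},\qquad
s_3(k)=\sup\{|[g,kf]|\mid p(g)\leq1\}.$$
Then $s_2(u_e)\leq t^2$ and $s_3(u_e)\leq t$. By \eqref{psi} we have
$|[g,u_akf]|=|[\psi_{a^*}g,kf]|$ for every $g\in\cF$, and therefore $s_2$
and $s_3$ satisfy \eqref{module}. In particular they are finite, hence
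hilbertian. The seminorm $s$ given by $s^2=t^2s_1^2+t^{-2}s_2^2+s_3^2$
satisfies \eqref{module} and $s(u_e)^2\leq3t^2$.

Choose $p_0\in\cM_\omega$ and let $r^2=p_0^2+p^2$. For $g,g'\in\cF$ and
$k,k'\in\cA$,
$$|[g,g']|\leq r(g)r(g'),\quad |[g,kf]|\leq r(g)s(k),\quad
|[kf,k'f]|\leq s(k)s(k').$$
Consequently
\begin{equation}\label{cross}
|[g+kf,g'+k'f]|\leq(r(g)+s(k))(r(g')+s(k')).
\end{equation}
Define a hilbertian seminorm on $\cF$ by
$$q(v)^2=2\inf\{r(g)^2+s(k)^2\mid v=g+kf,\ g\in\cF,\ k\in\cA\}.$$
From \eqref{cross} we get $|[v,v']|\leq q(v)q(v')$. Since
$\psi_a(g+kf)=\psi_ag+(u_ak)f$, we have $q(\psi_av)\leq\omega(a)q(v)$.
Taking $k=0$ gives $q(\xi_x)\leq2\omega(x)\|\xi\|$, so
$q\in\cM_{2\omega}$. Taking $g=0$ and $k=u_e$ gives $q(f)^2\leq6t^2$.
\end{proof}

The majorant just constructed depends on $f$. To produce inequivalent
decompositions we need one majorant that is small on a whole sequence of
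vectors. The next lemma, a uniform boundedness principle for majorants,
provides it.

\begin{lemma}\label{glue}
Let $\omega$ be a weight for which there is no constant $C$ such that
\begin{equation}\label{mixed}
|[f,g]|\leq C\,p(f)q(g),\qquad p,q\in\cM_\omega,\ f,g\in\cF .
\end{equation}
Then $K$ has at least $2^{\aleph_0}$ inequivalent invariant decompositions.
\end{lemma}

\begin{proof}
We choose by induction numbers $\delta_n>0$, majorants
$p_n^0,p_n^1\in\cM_\omega$, and vectors $f_n^0,f_n^1\in\cF$, for $n\geq1$.
Start with $\delta_1=1$. Given $\delta_n$, let $\lambda_n=4^n/\delta_n$.
Since \eqref{mixed} fails for $C=n\lambda_n^2$, after rescaling the two
vectors we can arrange that
\begin{equation}\label{choice}
\lambda_np_n^0(f_n^0)=\lambda_np_n^1(f_n^1)=1,\qquad
|[f_n^0,f_n^1]|\geq n .
\end{equation}
(The rescaling is possible because a majorant cannot vanish at $f$ or at
$g$ if $[f,g]\neq0$.) Then choose $\delta_{n+1}\leq\delta_n/2$ with
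$\delta_{n+1}\|f_n^i\|_\omega\leq1$ for $i=0,1$.

Fix a sequence $\varepsilon=(\varepsilon_n)$ of zeros and ones, and write
$p_n=p_n^{\varepsilon_n}$, $f_n=f_n^{\varepsilon_n}$. For $m\geq1$ put
$$s_m^2=\lambda_m^2p_m^2+\sum_{n>m}\delta_n^2p_n^2 .$$
Since $p_n\leq\|\cdot\|_\omega$, this is a hilbertian seminorm dominated by
a multiple of $\|\cdot\|_\omega$. It satisfies
$s_m(\psi_ag)\leq\omega(a)s_m(g)$ and
\begin{equation}\label{small}
s_m(f_m)^2\leq1+\tfrac43\delta_{m+1}^2\|f_m\|_\omega^2\leq3 .
\end{equation}
If $m\leq n$, then $p_n\leq s_m/\delta_n$ and $p_n\leq s_n/\lambda_n$. As
$p_n$ is a majorant, it follows that
$|[g,g']|\leq4^{-n}s_m(g)s_n(g')$. By symmetry,
\begin{equation}\label{matrix}
|[g,g']|\leq2^{-m}2^{-n}s_m(g)s_n(g'),\qquad m,n\geq1,\ g,g'\in\cF .
\end{equation}
Define
$$q_\varepsilon(v)^2=\inf\Big\{\sum_ms_m(g_m)^2\ \Big|\ v=\sum_mg_m\Big\},$$
where only finitely many $g_m\in\cF$ are nonzero. This seminorm is
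hilbertian, $q_\varepsilon(\psi_av)\leq\omega(a)q_\varepsilon(v)$, and
$q_\varepsilon\leq s_m$ for every $m$. In particular the maps
$\xi\mapsto\xi_x$ are bounded. By \eqref{matrix} and the Cauchy--Schwarz
inequality, $|[v,v']|\leq q_\varepsilon(v)q_\varepsilon(v')$. Hence
$q_\varepsilon$ is a majorant, and Theorem~\ref{CG} gives an invariant
decomposition with seminorm $\kappa^\varepsilon\leq q_\varepsilon$.

If $\varepsilon_n\neq\varepsilon_n'$, then \eqref{choice} and \eqref{small}
show that
$$|[f_n^{\varepsilon_n},f_n^{\varepsilon'_n}]|\geq n,\qquad
\kappa^\varepsilon(f_n^{\varepsilon_n})\,
\kappa^{\varepsilon'}(f_n^{\varepsilon'_n})\leq3 .$$
By Lemma~\ref{equiv}, sequences that differ in infinitely many places give
inequivalent decompositions. There are $2^{\aleph_0}$ sequences modulo
finite changes.
\end{proof}

We can now prove the uniqueness criterion.

\begin{theorem}\label{main}
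Let $S$ be any unital semigroup with involution, and let $K$ be a
$\phi$-invariant hermitian kernel that has an invariant decomposition. Then
the following are equivalent:

{\rm (1)} The invariant decomposition of $K$ is unique.

{\rm (2)} $K$ has fewer than $2^{\aleph_0}$ invariant decompositions.

{\rm (3)} For each admissible weight $\omega$ there is $C$ such that
$$|[f,g]|\leq C\gamma_\omega(f)\gamma_\omega(g),\qquad f,g\in\cF .$$

{\rm (4)} For each majorant $p$ and each admissible weight $\omega$ there
is $C$ such that
$$\langle|A_p|f,f\rangle_p\leq C\big(\beta_\omega(f)+\|A_pf\|_p^2\big),
\qquad f\in\cF .$$
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(3). By Lemma~\ref{glue}, \eqref{mixed} holds for the weight
$2\omega$ with some constant $C$. Let $t>\gamma_\omega(f)$ and
$t'>\gamma_\omega(g)$. Inserting in \eqref{mixed} the majorants that
Lemma~\ref{envelope} provides for $f$ and for $g$, we get
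$|[f,g]|\leq6Ctt'$. Now let $t\downarrow\gamma_\omega(f)$ and
$t'\downarrow\gamma_\omega(g)$.

(3)$\Rightarrow$(4). Choose $\omega'\geq\omega$ with
$p,\kappa_p\in\cM_{\omega'}$. By (3) and \eqref{upper},
$|[f,g]|\leq\sqrt2\,C\gamma_{\omega'}(f)\kappa_p(g)$. Since
$\kappa_p^\circ=\kappa_p$, a second use of \eqref{upper} gives
$$\kappa_p(f)^2\leq2C^2\gamma_{\omega'}(f)^2\leq
2C^2\big(\beta_{\omega'}(f)+p^\circ(f)^2\big).$$
It remains to recall that $\beta_{\omega'}\leq\beta_\omega$.

(4)$\Rightarrow$(1). Let $\kappa_0,\kappa_1$ be the seminorms of two
invariant decompositions. Take $p^2=\kappa_0^2+\kappa_1^2$ and a weight
$\omega$ with $\kappa_0,\kappa_1\in\cM_\omega$. For $i=0,1$ we have
$\beta_\omega\leq\kappa_i^2$ and $p^\circ\leq\kappa_i^\circ=\kappa_i$, so
(4) yields $\kappa_p^2\leq2C\kappa_i^2$. Therefore
$$|[f,g]|\leq\kappa_p(f)\kappa_p(g)\leq2C\kappa_0(f)\kappa_1(g),$$
and Lemma~\ref{equiv} applies.
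\end{proof}

\section{Countable semigroups}

When $S$ is countable the weights can be eliminated. Let $W$ be the set of
finite words $w=(a_1,\dots,a_n)$ in the alphabet $S$, the empty word
included. We write $u_w=u_{a_1}\cdots u_{a_n}$, and we extend positive
functions from $S$ to $W$ multiplicatively. Fix $\theta\colon S\to(0,1)$
with $\theta(a^*)=\theta(a)$ and $\sum_a\theta(a)^2\leq1/2$. Then
\begin{equation}\label{theta}
\sum_{w\in W}\theta(w)^2\leq2 .
\end{equation}
A \emph{growth function} is a map $\rho\colon S\to[1,\infty)$ with
$\rho(e)=1$, $\rho(a^*)=\rho(a)$, and $\rho(ab)\leq\rho(a)\rho(b)$. Each
invariant decomposition provides one, namely
$\rho_U(a)=\max(1,\|U(a)\|)$. The \emph{translates} of $K$ are the kernels
$$K_a(x,y)=\alpha(a,y)^{-1}K(x,\phi(a,y)),\qquad a\in S,$$
so that $[f,g]_{K_a}=[\psi_af,g]$.

We first remove the requirement of $\phi$-boundedness from
Theorem~\ref{CG}. The argument is elementary and in the spirit of the
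known existence results for analytic kernels \cite{Al}, \cite{CG3}. The
majorant it produces will be needed again.

\begin{theorem}\label{exist}
If $S$ is countable, the following are equivalent:

{\rm (1)} $K$ has an invariant decomposition.

{\rm (2)} There are a growth function $\rho$ and a positive definite kernel
$L$, not necessarily $\phi$-bounded, such that
$$|[\psi_af,g]|\leq\rho(a)[f,f]_L^{1/2}[g,g]_L^{1/2},\qquad
a\in S,\ f,g\in\cF .$$

\noindent If $X$ is countable as well, they are also equivalent to:

{\rm (3)} There are a growth function $\rho$ and $r\colon X\to[1,\infty)$
such that $\|K_a(x,y)\|\leq\rho(a)r(x)r(y)$ for all $a,x,y$.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Take $\rho=\rho_U$ and $L(x,y)=V(x)^*V(y)$.

(2)$\Rightarrow$(1). With the infimum taken over finite sums, define
\begin{equation}\label{fock}
p(f)^2=2\inf\Big\{\sum_{w\in W}\frac{\rho(w)^2}{\theta(w)^2}[f_w,f_w]_L
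\ \Big|\ f=\sum_{w\in W}u_wf_w\Big\}.
\end{equation}
Then $p$ is hilbertian and $p(f)^2\leq2[f,f]_L$. Prefixing the letter $a$
to all words shows that $p(\psi_af)\leq\rho(a)\theta(a)^{-1}p(f)$. By
\eqref{psi} and (2),
$$|[u_wf_w,u_vg_v]|\leq\rho(w)\rho(v)[f_w,f_w]_L^{1/2}[g_v,g_v]_L^{1/2}.$$
Summing over $w$ and $v$, and using the Cauchy--Schwarz inequality with
\eqref{theta}, we get $|[f,g]|\leq p(f)p(g)$. So $p$ is a majorant and
Theorem~\ref{CG} applies.

(2)$\Rightarrow$(3). Take $r(x)=\max(1,\|L(x,x)\|^{1/2})$.

(3)$\Rightarrow$(2). Choose $\tau\colon X\to(0,1]$ with
$\sum_y\tau(y)^2\leq1$, and let $L$ be the diagonal kernel given by
\begin{equation}\label{diagonal}
[f,f]_L=\sum_{y\in X}\frac{r(y)^2}{\tau(y)^2}\|f(y)\|^2 .
\end{equation}
Then $\sum_yr(y)\|f(y)\|\leq[f,f]_L^{1/2}$, which gives (2).
\end{proof}

Next we replace the supremum in $\beta_\omega$ by a single element of
$\cA$. We use Glimm's lemma (\cite{Gl}, \cite[11.2.1]{Di}): a state on the
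algebra of all bounded operators on a Hilbert space that vanishes on the
compact operators is a weak$^*$ limit of vector states.

\begin{theorem}\label{spectral}
Let $S$ be countable, let $X$ and $\cH$ be arbitrary, and suppose that $K$
has an invariant decomposition. Then the following are equivalent:

{\rm (1)} The invariant decomposition of $K$ is unique.

{\rm (2)} For each majorant $p$ there are $h\in\cA$ and $C\geq0$ such that
\begin{equation}\label{gap}
|A_p|\leq\re\big(A_pT_p(h)\big)+CA_p^2 .
\end{equation}
\end{theorem}

\begin{proof}
By density, \eqref{gap} means that
\begin{equation}\label{gapform}
\kappa_p(f)^2\leq\re[hf,f]+Cp^\circ(f)^2,\qquad f\in\cF .
\end{equation}

(2)$\Rightarrow$(1). Since $|[hf,f]|\leq\|h\|_\omega\beta_\omega(f)$,
condition (4) of Theorem~\ref{main} holds.

(1)$\Rightarrow$(2). Suppose that $p$ is a majorant for which
\eqref{gapform} fails for all $h$ and $C$. Let $(V,\cK,U)$ be the
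decomposition with seminorm $\kappa_p$; note that $\cK\neq\{0\}$. The
formula
$$\langle Qk,k\rangle=\sup\{|[k,Vg]|^2\mid p(g)\leq1\},\qquad k\in\cK,$$
defines a positive contraction $Q$ with
$\langle QVf,Vf\rangle=p^\circ(f)^2$. It is injective because $V$ has dense
range. By our assumption, the convex cone
$$\cC=\{\re(JU(h))+cQ\mid h\in\cA,\ c\geq0\}$$
contains no positive invertible operator. The positive invertible operators
form an open convex cone in the real space of selfadjoint operators, so the
Hahn--Banach theorem gives a state $\mu$ on $\cL(\cK)$ with $\mu\leq0$ on
$\cC$. Thus $\mu(JU(a))=0$ for all $a\in S$, and $\mu(Q)=0$.

The Cauchy--Schwarz inequality for $\mu$ gives $\mu(TQ^{1/2})=0$ for every
$T\in\cL(\cK)$. Since $Q^{1/2}$ has dense range, every compact operator is
a norm limit of operators $TQ^{1/2}$, so $\mu$ vanishes on the compact
operators. By Glimm's lemma, the countability of $S$, and the density of
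$V\cF$, there is a sequence $f_n\in\cF$ with
\begin{equation}\label{singular}
\kappa_p(f_n)=1,\qquad p^\circ(f_n)\to0,\qquad
[\psi_af_n,f_n]\to0\quad(a\in S).
\end{equation}

Put $\omega(a)=\rho_U(a)/\theta(a)$ and $\omega(x)=\max(1,\|V(x)\|)$. This
weight is admissible, as $\kappa_p\in\cM_\omega$. The seminorm on $\cA$
given by
$$s(h)^2=\inf\Big\{\sum_w\omega(w)^2|c_w|^2\ \Big|\ h=\sum_wc_wu_w\Big\},$$
again with finite sums, belongs to $\cQ_\omega$. Hence
$s(h)\leq\|h\|_\omega$, and the Cauchy--Schwarz inequality gives
$$\beta_\omega(f_n)^2\leq\sum_{w\in W}\frac{|[u_wf_n,f_n]|^2}{\omega(w)^2}.$$
The term with index $w$ is at most $\theta(w)^2$, and it tends to $0$ by
\eqref{singular}. By dominated convergence $\beta_\omega(f_n)\to0$. Together
with \eqref{singular}, this contradicts condition (4) of
Theorem~\ref{main}.
\end{proof}

\begin{remark}
For $S=\{e\}$, \eqref{gap} says that $|t|\leq ct+Ct^2$ on the spectrum of
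$A_p$, for some real $c$. This is possible exactly when the spectrum misses
an interval $(-\epsilon,0)$ or an interval $(0,\epsilon)$. So
Theorem~\ref{spectral} contains the uniqueness theorem of \cite{CG1}, which
is Theorem~2.6 in \cite{CG2}.
\end{remark}

If $X$ is countable too, the quantifier over majorants disappears, and one
condition on $K$ decides existence and uniqueness together.

\begin{theorem}\label{finite}
Let $S$ and $X$ be countable and let $K$ be a $\phi$-invariant hermitian
kernel. Then the following are equivalent:

{\rm (1)} $K$ has exactly one invariant decomposition.

{\rm (2)} There is a $\phi$-bounded positive definite kernel $L$ with
$-L\leq K\leq L$ of the form
\begin{equation}\label{formula}
L(x,y)=\sum_{a\in S_0}c_aK_a(x,y)+c\sum_{z\in X_0}K(x,z)K(z,y),
\end{equation}
where $S_0\subset S$ and $X_0\subset X$ are finite, $c_a\in\CC$, and
$c\geq0$.
\end{theorem}

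\begin{proof}
For a kernel of the form \eqref{formula} we have
$$[f,f]_L=\sum_{a\in S_0}c_a[\psi_af,f]+c\sum_{z\in X_0}\|(Kf)(z)\|^2 .$$
Since $\|(Kf)(z)\|=\sup_{\|\xi\|\leq1}|[f,\xi_z]|$, for every majorant $q$
there is $C_q$ with
\begin{equation}\label{least}
|[f,f]_L|\leq C_q\,q(f)^2,\qquad f\in\cF .
\end{equation}

(2)$\Rightarrow$(1). A decomposition exists by Theorem~\ref{CG}. If
$\kappa_0,\kappa_1$ are the seminorms of two of them, then by \eqref{least}
$$|[f,g]|\leq[f,f]_L^{1/2}[g,g]_L^{1/2}\leq C\kappa_0(f)\kappa_1(g),$$
and they are equivalent by Lemma~\ref{equiv}.

(1)$\Rightarrow$(2). Let $(V,\cK,U)$ be the decomposition and $\kappa$ its
seminorm. Condition (3) of Theorem~\ref{exist} holds with $\rho=\rho_U$ and
$r(y)=\max(1,\|V(y)\|)$. Let $p$ be the majorant defined by \eqref{fock} and
\eqref{diagonal}. For $w\in W$ and $y\in X$ put
$$m_{w,y}(f)=\frac{1}{\rho(w)r(y)}\sup_{\|\xi\|\leq1}|[u_w\xi_y,f]| .$$
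Then $m_{w,y}\leq\kappa$. Moreover $m_{w,y}(f)$ is a constant multiple of
$\|(Kf)(z)\|$, where the constant and the point $z$ depend only on $w$ and
$y$. If $g=\sum_wu_wg_w$, then
$$|[g,f]|\leq\sum_{w,y}\rho(w)r(y)\|g_w(y)\|\,m_{w,y}(f),$$
and the Cauchy--Schwarz inequality yields
\begin{equation}\label{series}
p^\circ(f)^2\leq\sum_{w,y}\theta(w)^2\tau(y)^2m_{w,y}(f)^2 .
\end{equation}

By uniqueness, $\kappa$ is dominated by a multiple of $\kappa_p$. Hence
Theorem~\ref{spectral} gives $h\in\cA$ and $C>0$ with
$\kappa(f)^2\leq\re[hf,f]+Cp^\circ(f)^2$. Outside a suitable finite set of
pairs $(w,y)$ the numbers $\theta(w)^2\tau(y)^2$ have sum at most $1/(2C)$.
The corresponding part of \eqref{series} is at most $\kappa(f)^2/(2C)$ and
can be moved to the left. We obtain a finite set $X_0$ and $c\geq0$ such
that
\begin{equation}\label{coercive}
\kappa(f)^2\leq2\re[hf,f]+c\sum_{z\in X_0}\|(Kf)(z)\|^2,\qquad f\in\cF .
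\end{equation}
By \eqref{psi}, the complex conjugate of $[\psi_af,f]$ is
$\overline{\sigma(a,a^*)}[\psi_{a^*}f,f]$. So the right side of
\eqref{coercive} is $[f,f]_L$ for a kernel $L$ of the form \eqref{formula}.
Finally, \eqref{coercive} and \eqref{least} give
$\kappa(f)^2\leq[f,f]_L\leq C_\kappa\kappa(f)^2$. Hence $L$ is positive
definite and $\phi$-bounded, and $-L\leq K\leq L$.
\end{proof}

For matrix valued kernels the condition can be tested on any one
decomposition. It then resembles definitizability in the sense of
H.~Langer \cite{La}, with strict positivity modulo compact operators in
place of nonnegativity.

\begin{corollary}\label{calkin}
Let $S$ and $X$ be countable, let $\dim\cH<\infty$, and let $(V,\cK,U)$ be
an invariant decomposition of $K$. It is the only one if and only if
\begin{equation}\label{essential}
\re(JU(h))+T\geq I
\end{equation}
for some $h\in\cA$ and some compact $T=T^*$. If $J$ commutes with $U(S)$,
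this holds if and only if $J$ is a compact perturbation of an element of
the $C^*$-algebra $\cB$ generated by $U(S)$.
\end{corollary}

\begin{proof}
Uniqueness implies \eqref{coercive}, and hence \eqref{essential}, because
$(Kf)(z)=V(z)^\sharp Vf$ and $V(z)$ has finite rank. Conversely, assume
\eqref{essential}. Approximate $T$ within $1/2$ by a finite sum of
operators $k\mapsto[k,Vg]JVg'$ with $g,g'\in\cF$. This gives
$g_1,\dots,g_n\in\cF$ such that
$$\kappa(f)^2\leq2\re[hf,f]+\sum_{i=1}^n|[f,g_i]|^2 .$$
The right side is dominated by a multiple of $q(f)^2$ for every majorant
$q$, so Lemma~\ref{equiv} gives uniqueness.

Now let $J$ commute with $U(S)$; we may assume $\dim\cK=\infty$. Then
$U(a)^*=U(a)^\sharp$, so $U(\cA)$ is dense in $\cB$. If \eqref{essential}
holds, let $j$ and $b$ be the images of $J$ and $\re U(h)$ in the Calkin
algebra. They commute and $jb\geq1$. Hence $|b|=jb$, and $j=b|b|^{-1}$ lies
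in the image of $\cB$. Conversely, if $J$ is a compact perturbation of an
element of $\cB$, some $U(h)$ is within $1/2$ of a compact perturbation of
$J$, and \eqref{essential} holds with $2h$ in place of $h$.
\end{proof}

\section{Examples}

In this section $\cH=\CC$ and $\alpha=1$. Groups act on themselves by
translation and carry the involution $a^*=a^{-1}$.

\begin{example}\label{toeplitz}
Let $\mu=\mu_+-\mu_-$ be the Jordan decomposition of a finite real measure
on the unit circle $\TT$. Take $S=X=\ZZ$ and
$$K(m,n)=\int_\TT z^{n-m}\,d\mu(z).$$
\emph{The invariant decomposition of $K$ is unique if and only if the
supports of $\mu_+$ and $\mu_-$ have no common accumulation point.}

Indeed, one decomposition lives on $L^2(\mu_+)\oplus L^2(\mu_-)$, with
$J=I\oplus(-I)$, $V(n)1=z^n$, and $U(n)$ the multiplication by $z^n$. Here
$\cB$ consists of the multiplications by continuous functions. The
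essential spectrum of multiplication by $z$ on $L^2(\mu_\pm)$ is the set
$E_\pm$ of accumulation points of the support of $\mu_\pm$. So the
multiplication by $g\in C(\TT)$ differs from $J$ by a compact operator
exactly when $g=\pm1$ on $E_\pm$. Such a $g$ exists if and only if
$E_+\cap E_-=\emptyset$, and Corollary~\ref{calkin} applies.

For instance, let $\mu_\pm$ be arc length on two closed arcs with disjoint
interiors. If the arcs touch, there are at least $2^{\aleph_0}$ invariant
decompositions. If they do not, there is only one. In both cases
$p(f)^2=c\sum_n(1+n^2)|f(n)|^2$ defines a majorant for large $c$, and $A_p$
is compact with infinitely many eigenvalues of each sign. Thus the gap
condition of \cite{CG1} is not necessary for uniqueness, even if it is
imposed only on $\phi$-bounded kernels $L$.
\end{example}

The next example shows that Theorem~\ref{spectral} fails for uncountable
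semigroups, and explains why operator norms appear in Theorem~\ref{main}.

\begin{example}\label{circle}
Let $(\epsilon_n)_{n\geq0}$ be the Rudin--Shapiro signs \cite{Ru}, for which
$|\sum_{n<N}\epsilon_na^n|\leq5\sqrt N$ for all $a\in\TT$ and $N\geq1$. Take
$S=X=\TT$, $\cK=\ell^2$, and
$$J=\diag(\epsilon_n),\qquad U(a)=\diag(a^n),\qquad
V(x)1=(2^{-n}x^n)_{n\geq0}.$$
This is an invariant decomposition of
$K(x,y)=\sum_n\epsilon_n4^{-n}(\bar xy)^n$. Let $\kappa$ be its seminorm.

We claim that it is the only one. Let $(V',\cK',U')$ be another, with
seminorm $\kappa'$. The function
$$a\mapsto\|U'(a)\|=\sup\{|[\psi_af,g]|\mid\kappa'(f)\leq1,\
\kappa'(g)\leq1\}$$
is finite, submultiplicative, and lower semicontinuous. By Baire's theorem
it is bounded on an arc, and hence on $\TT$, say by $M$. Let
$h_N=\sum_{a^N=1}c_au_a$ be determined by $\sum_ac_aa^n=\epsilon_n$ for
$0\leq n<N$. Averaging the positive inner product of $\cK'$ over the $N$-th
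roots of unity changes the norm by a factor between $M^{-1}$ and $M$, and
turns $U'(h_N)$ into a selfadjoint unitary operator. Therefore
$\|U'(h_N)\|\leq M^2$. Since $U(h_N)\to J$ strongly,
$$\kappa(f)^2=\lim_N[h_Nf,f]\leq M^2\kappa'(f)^2,$$
and the claim follows from Lemma~\ref{equiv}.

Now consider the majorant $p(f)^2=\sum_n(n+1)|(Vf)_n|^2$. Then $\cH_p$ is
the corresponding weighted $\ell^2$ space and
$A_p=\diag(\epsilon_n/(n+1))$. Let $k_N\in\cH_p$ have its first $N$
coordinates equal to $N^{-1/2}$ and the others zero. Then
$\langle|A_p|k_N,k_N\rangle_p=1$ and $\|A_pk_N\|_p\to0$, while
$$|\langle A_pT_p(h)k_N,k_N\rangle_p|\leq5N^{-1/2}\sum_a|h_a|,\qquad
h\in\cA .$$
So \eqref{gap} fails for all $h$ and $C$. The same vectors show that
Theorem~\ref{main} would be false if $\|h\|_\omega$ were replaced by the
simpler norm $\sum_a\omega(a)|h_a|$.
\end{example}

\begin{example}
Theorem~\ref{finite} fails for uncountable $X$, even when $S=\{e\}$. Let $X$
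be a Kre\u{\i}n space with both signatures infinite, and let
$K(x,y)=[y,x]$. One decomposition is given by $\cK=X$ and $V(x)1=x$. For
any other, the map $x\mapsto V'(x)1$ preserves $[\cdot,\cdot]$ and has total
range. It is therefore linear and closed, hence bounded, and
Lemma~\ref{equiv} gives uniqueness. On the other hand, the form of a kernel
\eqref{formula} is a multiple of $[\cdot,\cdot]$ on a subspace of finite
codimension. That subspace contains vectors of both signs, so
$-L\leq K\leq L$ is impossible.
\end{example}

\section{Representations of $*$-algebras}

Let $Z$ be a hermitian linear functional on a unital $*$-algebra $\fA$.
\emph{Bounded GNS data} for $Z$ consist of a Kre\u{\i}n space $\cK$, a
unital homomorphism $\pi\colon\fA\to\cL(\cK)$ with
$\pi(a^*)=\pi(a)^\sharp$, and a cyclic vector $\Omega$ with
$Z(a)=[\pi(a)\Omega,\Omega]$. Theorem~6.4 of \cite{CG2} characterizes their
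existence, and Theorem~6.3 there concerns uniqueness in the larger class of
possibly unbounded data. We can now decide uniqueness among bounded data.

Let $S=X$ be a unital multiplicative $*$-subsemigroup that spans $\fA$, and
take $\phi(a,x)=ax$, $\alpha=1$, and $K(x,y)=Z(x^*y)$. The map
$f\mapsto x_f=\sum_yf(y)y$ sends $\cF$ onto $\fA$, and
\begin{equation}\label{gns}
[\psi_af,g]=Z(x_g^*ax_f),\qquad (Kf)(z)=Z(z^*x_f).
\end{equation}
In an invariant decomposition $V\cF$ is dense and the inner product is
nondegenerate. So by \eqref{gns}, $Vf$ depends only on $x_f$, and $U$
extends linearly to a representation $\pi$ of $\fA$. With $\Omega=V(1)1$ we
have $Vf=\pi(x_f)\Omega$, and this formula identifies invariant
decompositions of $K$ with bounded GNS data of $Z$. Thus Theorem~\ref{main}
applies to every $\fA$, and in the countably generated case we have the
following explicit form.

\begin{theorem}
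Let $Z$ be a hermitian linear functional on a countably generated unital
$*$-algebra $\fA$. Then the following are equivalent:

{\rm (1)} $Z$ has bounded GNS data, unique up to unitary equivalence.

{\rm (2)} There are $h=h^*$ and $z_1,\dots,z_m$ in $\fA$, and constants
$C_a$, such that the form
$$N(x)=Z(x^*hx)+\sum_{j=1}^m|Z(z_j^*x)|^2$$
satisfies $|Z(x^*x)|\leq N(x)$ and $N(ax)\leq C_aN(x)$ for all $a,x\in\fA$.

If {\rm (2)} fails, then $Z$ has either no bounded GNS data or at least
$2^{\aleph_0}$ inequivalent ones.
\end{theorem}

\begin{proof}
We can choose $S$ countable. By \eqref{gns}, the forms $f\mapsto N(x_f)$ are
exactly the quadratic forms of the hermitian kernels \eqref{formula}. The
two inequalities in (2) express $-L\leq K\leq L$ and the $\phi$-boundedness
of $L$. Now apply Theorems~\ref{finite} and~\ref{main}.
\end{proof}

\end{document}
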